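\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Clop}{Clop}
\DeclareMathOperator{\Zar}{Zar}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title{The spaces of rings realized by patch algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

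\begin{abstract}
Cossu and Olberding proved that a space $X$ of subrings of an indecomposable ring $R$ is the set of Pierce stalks of a single ring whenever $X$ is the image of a patch bundle, and they asked for a description of these images. We remove the hypothesis on $R$, characterize the images for every $R$, and prove the converse of their theorem for spaces of overrings of a domain. For a large class of spaces, including all locally quasicompact sober ones, we show that quasicompactness alone is necessary and sufficient when $|R|\le\aleph_1$, and that the bound $\aleph_1$ is optimal. For general spaces quasicompactness is not sufficient, and there is no Borel criterion even for countable sets of valuation rings of a rational function field in two variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rings in this paper are commutative with $1\neq0$, and subrings and homomorphisms respect the identity. Given a set $X$ of subrings of a ring $R$, one would like to assemble the members of $X$ into one ring without creating any others. Cossu and Olberding \cite{CO} do this by means of a \emph{patch bundle}, a continuous map from a Stone space $Y$ to the set of subrings of $R$ with the Zariski topology. Their realization theorem \cite[Theorem 6.9]{CO} states that if $R$ is indecomposable and the bundle has image $X$, then the associated \emph{patch algebra} has Pierce spectrum $Y$, and its Pierce stalks are the rings in $X$. We call $X$ \emph{realizable} if it is the image of a patch bundle. Spectral spaces and compact Hausdorff spaces of subrings are realizable, and realizable spaces are quasicompact. The problem of describing them is raised at the end of \cite[Section 3]{CO}.

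Our purpose is to find the exact scope of the realization theorem. In Section~\ref{sec:stalks} we show that no hypothesis on $R$ is needed: the conclusion holds precisely when the rings in $X$ are indecomposable (Theorem~\ref{thm:stalks}). We also prove a converse. If a set of overrings of a domain $D$ is the set of Pierce stalks of any $D$-algebra, or the set of its quotients by minimal primes, then it is realizable (Theorem~\ref{thm:converse}). So for overrings no construction reaches further than the patch algebra. These two proofs are short, and they reduce the problem to deciding which spaces are realizable.

Section~\ref{sec:splitting} answers this for every $R$, in terms of the subsets of $X$ alone. \emph{A space is realizable if and only if it carries a splitting lattice}, a distributive lattice of subsets that decompose along open covers and satisfy a compactness condition (Theorem~\ref{thm:criterion}). When $R$ is countable, the lattice requirement can be omitted. The resulting form of the realization theorem is Theorem~\ref{thm:main}.

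The simplest conceivable answer would be that every quasicompact space is realizable, and the last two sections examine how far this is true. In Section~\ref{sec:complete} we consider the spaces that embed as $G_\delta$ sets in locally quasicompact sober spaces. \emph{If $|R|\le\aleph_1$, such a space is realizable if and only if it is quasicompact} (Theorem~\ref{thm:complete}), \emph{and this fails for a field of cardinality $\aleph_2$} (Theorem~\ref{thm:aleph2}). Both statements are theorems of ZFC. In Section~\ref{sec:valuations} we prove that all nonempty quasicompact subsets of the Zariski-Riemann space of $F/k$ are realizable exactly when $F/k$ has transcendence degree at most one. In transcendence degree two, realizability is not a Borel or even an analytic condition (Corollaries~\ref{cor:analytic} and~\ref{cor:trdeg}).

Several earlier results and ideas are close to ours. For a constant bundle, Theorem~\ref{thm:stalks} is the known description of the Pierce stalks of a Specker algebra \cite{BMO}; see also \cite{BR}. The related problem of prescribing the indexed family of residue fields of a zero-dimensional ring is studied in \cite{HLW}. It has long been known that a quasicompact space need not be a continuous image of a compact Hausdorff space \cite{Sto}; the countable space in \cite{DS} is an example, though not a second countable one. Decomposition of quasicompact sets along open covers goes back to Choquet and to Wilker \cite{Wil}, and our Lemma~\ref{lem:Gdelta} adapts an argument of de Brecht, Goubault-Larrecq, Jia and Lyu \cite[Theorem 8.2]{dBGJL}. The use of finitely branching trees, and in essence the second countable case of Theorem~\ref{thm:complete}, can be found in the proof by de Brecht and Kawai that quasi-Polish spaces satisfy Wilker's condition \cite{dBK}. A change of behavior between $\aleph_1$ and $\aleph_2$ is familiar from the theory of measures on Boolean algebras and of congruence lattices, where the positive results include Dobbertin's \cite{Dob}. From Wehrung's counterexamples in that theory \cite{Weh1,Weh2} we take the idea of using Kuratowski's free set theorem \cite{Kur}.

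\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Spaces of subrings}\label{subsec:spaces}
We write $\Sigma(R)$ for the set of subrings of $R$. Its \emph{Zariski topology} has the basis
\[\cU(r_1,\dots,r_n)=\{S\in\Sigma(R): r_1,\dots,r_n\in S\}.\]
A \emph{space of subrings} of $R$ is a nonempty subset $X$ of $\Sigma(R)$ with this topology. Its weight, the least cardinality of a basis, is at most $\max\{|R|,\aleph_0\}$. Open sets are upward closed under inclusion, and $\{T:T\subseteq S\}$ is closed for each $S$. A subset $Q$ of $X$ is \emph{coinitial} if every ring in $X$ contains a ring in $Q$. In that case every open cover of $Q$ covers $X$, so $Q$ is quasicompact if and only if $X$ is.

The \emph{patch topology} on $\Sigma(R)$ is the finer topology inherited from $\{0,1\}^R$, and it makes $\Sigma(R)$ a Stone space. We use two elementary facts.

\begin{remark}\label{rem:patch}
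If $Q\subseteq\Sigma(R)$ is quasicompact, then the set of subrings that contain a member of $Q$ is patch closed. Indeed, if $S$ contains no member of $Q$, then $Q\subseteq\cU(r_1)\cup\dots\cup\cU(r_n)$ for some $r_i\notin S$. The subrings omitting all the $r_i$ form a patch neighborhood of $S$, and none of them contains a member of $Q$.
\end{remark}

\begin{remark}\label{rem:UFD}
Let $q_\lambda$, $\lambda\in\Lambda$, be pairwise nonassociate primes of a unique factorization domain $D$, and put $D_E=D[1/q_\lambda:\lambda\in E]$ for $E\subseteq\Lambda$. An element of the quotient field lies either in no $D_E$, or in exactly those $D_E$ for which $E$ contains a certain finite set. Hence the sets $\{D_E:\lambda\in E\}$ form a subbasis of the space of all the $D_E$.
\end{remark}

\subsection{Sober spaces}
A space is \emph{sober} if each irreducible closed set has a unique generic point, and \emph{locally quasicompact} if each point has a basis of quasicompact neighborhoods. Both properties pass to finite products. A subset is \emph{saturated} if it is an intersection of open sets; in a space of subrings this means upward closed. A family of sets is \emph{filtered} if it is nonempty and any two members contain a third. The following is a standard consequence of the Hofmann--Mislove theorem; see \cite[Section II-1]{GHK}.

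\begin{lemma}\label{lem:HM}
Let $\cG$ be a filtered family of quasicompact saturated subsets of a sober space. Every open set containing $\bigcap\cG$ contains a member of $\cG$. In particular, $\bigcap\cG$ is quasicompact.
\end{lemma}

\subsection{Patch bundles and patch algebras}
Let $f:Y\to\Sigma(R)$ be a patch bundle, and let $\Clop(Y)$ be the Boolean algebra of clopen subsets of $Y$. The Specker algebra $R[\Clop(Y)]$ is the ring of locally constant functions $Y\to R$, with a clopen set $C$ corresponding to its characteristic function $\chi_C$. In these terms the patch algebra of $f$ \cite[Definitions 6.1 and 6.7]{CO} is
\[A=\{a:Y\to R \text{ locally constant} : a(y)\in f(y)\text{ for all }y\in Y\}.\]
For any ring $A$, the \emph{Pierce spectrum} $P(A)$ is the Stone space of maximal ideals of the Boolean algebra $\Id(A)$ of idempotents, and the \emph{Pierce stalks} are the rings $A/\fn A$ with $\fn\in P(A)$. The ring $A$ is \emph{indecomposable} if $\Id(A)=\{0,1\}$.

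We construct patch bundles with the help of two lemmas. The first is a variant of the Alexandroff duplicate.

\begin{lemma}\label{lem:coinitial}
Let $X$ be a space of subrings of $R$. If a continuous map $f$ from a Stone space $Y$ to $X$ has coinitial image, then $X$ is realizable.
\end{lemma}

\begin{proof}
For $S\in X$ choose $y_S\in Y$ with $f(y_S)\subseteq S$. Let $X^+=X\cup\{\infty\}$ be the one-point compactification of the discrete set $X$. The set
\[Y'=(Y\times\{\infty\})\cup\{(y_S,S):S\in X\}\]
is closed in $Y\times X^+$, so it is a Stone space, and the points $(y_S,S)$ are isolated in it. Define a surjection $f':Y'\to X$ by $f'(y,\infty)=f(y)$ and $f'(y_S,S)=S$. If $U\subseteq X$ is open, and hence upward closed, then $f'^{-1}(U)$ is the union of $Y'\cap(f^{-1}(U)\times X^+)$ and a set of isolated points. Thus $f'$ is continuous.
\end{proof}

\begin{lemma}\label{lem:least}
Let $\cB$ be a basis of a space $X$ of subrings of $R$, and let $\cG$ be a filtered family of nonempty quasicompact subsets of $X$ such that
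\begin{enumerate}[label=\textup{(\alph*)}]
\item every open set containing $\bigcap\cG$ contains a member of $\cG$, and
\item if $B_1,\dots,B_n\in\cB$ cover a member of $\cG$, then some $B_i$ contains a member of $\cG$.
\end{enumerate}
Then the set $\bigcap\cG$ has a least ring, and every open neighborhood of this ring contains a member of $\cG$.
\end{lemma}

\begin{proof}
The set $Q=\bigcap\cG$ is nonempty, by (a) applied to the empty open set. Suppose it has no least ring. For each $S\in Q$ there is then $T\in Q$ with $S\not\subseteq T$, and so there is $B_S\in\cB$ with $S\in B_S$ and $Q\not\subseteq B_S$. By (a) and quasicompactness, finitely many of the $B_S$ cover a member of $\cG$. By (b), one of them contains $Q$, a contradiction. An open set containing the least ring contains $Q$, so the last assertion follows from (a).
\end{proof}

\section{Pierce stalks of patch algebras}\label{sec:stalks}

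We begin by computing the Pierce stalks of a patch algebra over an arbitrary ring. The first paragraph of the proof recovers \cite[Lemma 6.8]{CO} and adds that idempotents lift.

\begin{theorem}\label{thm:stalks}
Let $R$ be any ring, and let $A$ be the patch algebra of a patch bundle $f:Y\to\Sigma(R)$. There is a continuous surjection $\pi:P(A)\to Y$ whose fiber over $y$ is homeomorphic to $P(f(y))$, and the Pierce stalks of $A$ along this fiber are isomorphic to the corresponding Pierce stalks of $f(y)$. In particular, $\pi$ is a homeomorphism if and only if every $f(y)$ is indecomposable, and then the Pierce stalk of $A$ over $y$ is isomorphic to $f(y)$.
\end{theorem}

\begin{proof}
Let $\psi_y:A\to f(y)$ be evaluation at $y$. If $r\in f(y)$, there is a clopen set $C\ni y$ with $f(C)\subseteq\cU(r)$. Then $r\chi_C\in A$ maps to $r$, and it is idempotent if $r$ is. If $a(y)=0$, then $a=a\chi_C$, where $C=\{z:a(z)\ne0\}$ is clopen and misses $y$. Thus $\psi_y$ and the induced Boolean homomorphism $\Id(A)\to\Id(f(y))$ are surjective, and the kernel of each is generated by $\mathfrak m_y=\{\chi_C:C\in\Clop(Y),\ y\notin C\}$.

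Let $\pi$ be the Stone dual of the embedding $\Clop(Y)\to\Id(A)$. It is a continuous surjection, and $\pi(\fn)=y$ if and only if $\mathfrak m_y\subseteq\fn$. Hence $\fn\mapsto\psi_y(\fn)$ is a homeomorphism from $\pi^{-1}(y)$ to $P(f(y))$, and $A/\fn A\cong f(y)/\psi_y(\fn)f(y)$. Finally, $P(f(y))$ is a single point exactly when $f(y)$ is indecomposable, and a continuous bijection of Stone spaces is a homeomorphism.
\end{proof}

Pierce stalks are always indecomposable, so the condition on the rings $f(y)$ cannot be weakened. The next theorem is the converse. Taking $\Omega=F$ covers every set of overrings of $D$, and taking $D=\ZZ$ makes the algebra structure automatic. Stability under automorphisms is only a normalization, since (2) and (3) are unaffected when $X$ is enlarged by the conjugates of its members.

\begin{theorem}\label{thm:converse}
Let $D$ be a domain with quotient field $F$, let $\Omega/F$ be a normal algebraic extension, and let $X$ be a space of rings between $D$ and $\Omega$ that is stable under $\Aut(\Omega/F)$. The following are equivalent.
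\begin{enumerate}[label=\textup{(\arabic*)}]
\item $X$ is realizable.
\item The rings in $X$ are, up to $D$-isomorphism, exactly the Pierce stalks of some $D$-algebra.
\item The rings in $X$ are, up to $D$-isomorphism, exactly the quotients of some $D$-algebra by its minimal primes.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). Apply Theorem~\ref{thm:stalks}. The patch algebra contains $D$ as constant functions, and evaluation is $D$-linear.

(2) $\Rightarrow$ (3). If $A$ is as in (2), the ideals $\fn A$ with $\fn\in P(A)$ are prime and pairwise comaximal. Every prime $\fp$ contains one of them, namely $(\fp\cap\Id(A))A$. So they are the minimal primes of $A$.

(3) $\Rightarrow$ (1). Let $A$ be as in (3), and let $Y$ be the set of $D$-algebra homomorphisms $A\to\Omega$. For $a\in A$, the multiplicative set $\{g(a):0\ne g\in D[t]\}$ meets every minimal prime, because the rings in $X$ are algebraic over $D$. It therefore contains $0$. Hence the values $y(a)$, $y\in Y$, lie in a finite set $\Omega_a$, and $Y$ is a closed subset of the Stone space $\prod_{a\in A}\Omega_a$. The map $f:Y\to\Sigma(\Omega)$ given by $f(y)=y(A)$ is continuous, since
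\[f^{-1}(\cU(r))=\bigcup_{a\in A}\{y\in Y:y(a)=r\}.\]
By (3), its image contains $X$.

Conversely, let $y\in Y$, and choose a minimal prime $\fp\subseteq\ker y$. The domain $A/\fp$ is an algebraic extension of $D$, so each of its nonzero ideals contains a nonzero element of $D$. As $y$ is injective on $D$, we have $\ker y=\fp$. Thus there is a $D$-isomorphism from some $S\in X$ onto $y(A)$. By normality it extends to an $F$-automorphism of $\Omega$, and so $y(A)\in X$.
\end{proof}

\begin{example}
The converse does not extend to transcendental extensions. Let $A$ consist of the sequences $(a_p)\in\prod_p\QQ(\sqrt p)$, indexed by the primes, for which there is $g\in\QQ(t)$ with $a_p=g(p)$ for almost all $p$. Its Pierce stalks are $\QQ(t)$ and the fields $\QQ(\sqrt p)$. The subfields of $\mathbb C$ isomorphic to these are covered by the sets $\cU(\sqrt p)$ and the sets $\cU(\tau)$ with $\tau$ transcendental. There is no finite subcover, so this space is not realizable.
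\end{example}

\section{Splitting families and images of patch bundles}\label{sec:splitting}

We now describe the realizable spaces without reference to an auxiliary space.

\begin{definition}
A \emph{splitting family} on a space $X$ is a collection $\cF$ of subsets of $X$, with $X\in\cF$, such that:
\begin{enumerate}[label=(S\arabic*)]
\item if $Q\in\cF$ is covered by open sets $U_i$, $i\in I$, then $Q$ is a finite union of members of $\cF$, each contained in some $U_i$;
\item if an open set contains the intersection of a filtered subfamily of $\cF$, then it contains a member of that subfamily.
\end{enumerate}
It is a \emph{splitting lattice} if it also contains $\emptyset$, is closed under finite unions, and is a distributive lattice under inclusion. Meets in $\cF$ need not be intersections.
\end{definition}

By (S1), the members of a splitting family are quasicompact.

\begin{theorem}\label{thm:criterion}
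For a space $X$ of subrings of any ring $R$, the following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $X$ is realizable.
\item $X$ carries a splitting lattice.
\end{enumerate}
If $X$ is second countable, in particular if $R$ is countable, they are also equivalent to:
\begin{enumerate}[label=\textup{(\arabic*)},start=3]
\item $X$ carries a splitting family.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). We adapt the usual passage to an irreducible map. Let $f$ map a Stone space $Y_0$ continuously onto $X$. A subset of $Y_0$ has coinitial image if and only if it meets each of the closed sets $\{y:f(y)\subseteq S\}$, $S\in X$. By compactness and Zorn's lemma there is a minimal closed set $Y$ with this property. For $C\in\Clop(Y)$ put
\[\mu(C)=\{S\in X:f(y)\subseteq S\text{ for some }y\in C\},\]
and let $\cF$ be the image of $\mu$. The map $\mu$ preserves finite unions, $\mu(\emptyset)=\emptyset$ and $\mu(Y)=X$. If $\mu(C)\subseteq\mu(C')$, then $(Y\setminus C)\cup C'$ has coinitial image, so $C\subseteq C'$ by minimality. Thus $\mu$ is an order isomorphism onto $\cF$, and $\cF$ is a distributive lattice.

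If the open sets $U_i$ cover $\mu(C)$, write $C$ as a finite union of clopen sets $C_j$, each mapped by $f$ into some $U_i$. Then $\mu(C_j)$ lies in the same $U_i$, which proves (S1). If the sets $\mu(C_j)$ form a filtered family with intersection inside an open set $U$, then the $C_j$ form a filtered family with intersection inside $f^{-1}(U)$. By compactness some $C_j$ lies in $f^{-1}(U)$, and then $\mu(C_j)\subseteq U$. This proves (S2).

(2) $\Rightarrow$ (1). Let $Y$ be the set of prime filters of a splitting lattice $\cF$. It is closed in $\{0,1\}^{\cF}$, hence a Stone space. Each $y\in Y$ is a filtered family of nonempty quasicompact sets. It satisfies (a) of Lemma~\ref{lem:least} by (S2), and it satisfies (b) by (S1) and primeness. Let $f(y)$ be the least ring in $\bigcap y$. If $f(y)$ lies in an open set $U$, then some $Q\in y$ is contained in $U$, and $f(y')\in Q\subseteq U$ for all $y'$ containing $Q$. So $f:Y\to X$ is continuous.

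For $S\in X$, the set $\{Q\in\cF:S\notin Q\}$ is a proper ideal of the distributive lattice $\cF$, so some prime filter $y$ is disjoint from it. Then $S\in\bigcap y$, whence $f(y)\subseteq S$. By Lemma~\ref{lem:coinitial}, $X$ is realizable.

Since (2) implies (3), it remains to prove (3) $\Rightarrow$ (1) when $X$ has a countable basis $\cB$. List the finite subsets of $\cB$ as $\cB_0,\cB_1,\dots$, each infinitely often. We build a finitely branching tree labeled by nonempty members of the splitting family, starting with a root labeled $X$. Suppose a node at level $n$ has label $Q$. If $\cB_n$ covers $Q$, decompose $Q$ by (S1) and give the node one child for each nonempty piece. Otherwise give it a single child labeled $Q$.

The infinite branches form a Stone space $Y$. The labels along a branch $y$ satisfy the hypotheses of Lemma~\ref{lem:least}, by (S2) and because every finite subset of $\cB$ is listed infinitely often. Let $f(y)$ be the least ring in their intersection. An open set containing $f(y)$ contains the label of some node of $y$, and so contains $f(y')$ for all branches $y'$ through that node. Thus $f$ is continuous. Each label is the union of the labels of its children, so every $S\in X$ belongs to all the labels along some branch $y$, and then $f(y)\subseteq S$. Lemma~\ref{lem:coinitial} applies again.
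\end{proof}

Together with Theorems~\ref{thm:stalks} and~\ref{thm:converse}, this gives the realization theorem in the following form.

\begin{theorem}\label{thm:main}
Let $X$ be a space of indecomposable subrings of any ring $R$. If $X$ carries a splitting lattice, then the rings in $X$ are, up to isomorphism, exactly the Pierce stalks of a patch algebra. If $X$ consists of overrings of a domain $D$, or more generally is as in Theorem~\ref{thm:converse}, then the rings in $X$ are, up to $D$-isomorphism, exactly the Pierce stalks of a $D$-algebra if and only if $X$ carries a splitting lattice.\qed
\end{theorem}

For sober spaces of subrings of a countable ring, only (S1) matters.

\begin{corollary}
A sober, second countable space $X$ of subrings is realizable if and only if $X$ belongs to a family of subsets of $X$ satisfying \textup{(S1)}.
\end{corollary}

\begin{proof}
Replacing each member of such a family by its upward closure in $X$ preserves (S1). Then (S2) holds by Lemma~\ref{lem:HM}, and Theorem~\ref{thm:criterion} applies.
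\end{proof}

\section{Complete spaces of subrings}\label{sec:complete}

Following \cite{dBGJL}, a space is \emph{LCS-complete} if it is homeomorphic to a $G_\delta$ subset, that is, a countable intersection of open subsets, of a locally quasicompact sober space. A space is \emph{coherent} if the intersection of any two quasicompact saturated subsets is quasicompact. Spectral spaces and compact Hausdorff spaces have both properties. In this section we find when a quasicompact LCS-complete space must be realizable.

\subsection{A realization theorem}
Write $\cK(Z)$ for the collection of quasicompact $G_\delta$ subsets of a space $Z$. These sets are saturated.

\begin{lemma}\label{lem:Gdelta}
Let $Z$ be locally quasicompact and sober. Then $\cK(Z)$ is closed under finite unions and under intersections of decreasing sequences. If $G\in\cK(Z)$ is covered by open sets $U_1,\dots,U_n$, then $G=G_1\cup\dots\cup G_n$ with $G_i\in\cK(Z)$ and $G_i\subseteq U_i$.
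\end{lemma}

\begin{proof}
The statement about unions is clear, and the one about intersections follows from Lemma~\ref{lem:HM}. Write $G=\bigcap_{m\ge0}W_m$ with $W_m$ open, and put $U_i^0=U_i$. Suppose the open sets $U_1^m,\dots,U_n^m$ cover $G$. Each point of $G$ has a quasicompact saturated neighborhood inside some $U_i^m\cap W_m$, and the interiors of finitely many of these neighborhoods cover $G$. Grouping them by $i$, we get quasicompact saturated sets $K_i^m\subseteq U_i^m\cap W_m$, possibly empty, whose interiors $U_i^{m+1}$ cover $G$. The set
\[G_i=\bigcap_mK_i^m=\bigcap_mU_i^m\]
lies in $G\cap U_i$, and it belongs to $\cK(Z)$ by Lemma~\ref{lem:HM}. For each point of $G$ there is an $i$ such that the point lies in $U_i^m$ for infinitely many $m$, and hence for all $m$. So the $G_i$ cover $G$.
\end{proof}

\begin{theorem}\label{thm:complete}
Let $X$ be an LCS-complete space of subrings of a ring $R$. Suppose that $X$ is coherent or that $X$ has weight at most $\aleph_1$; the latter holds whenever $|R|\le\aleph_1$. Then $X$ is realizable if and only if it is quasicompact.
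\end{theorem}

\begin{proof}
Only sufficiency needs proof. Assume $X$ is quasicompact, and regard it as a member of $\cK(Z)$ for a locally quasicompact sober space $Z$. By Lemmas~\ref{lem:HM} and~\ref{lem:Gdelta}, the members of $\cK(Z)$ contained in $X$ form a splitting family closed under finite unions. If $X$ is coherent, this family is also closed under finite intersections. It is then a splitting lattice, and Theorem~\ref{thm:criterion} applies.

Suppose instead that $X$ has weight at most $\aleph_1$. Choose a family $\cB$ of at most $\aleph_1$ open subsets of $Z$, closed under finite unions, whose traces form a basis of $X$. Consider the triples $(p,U,V)$ in which $p$ is a function from a finite subset of $\omega_1$ to $\{0,1\}$ and $U,V\in\cB$. List them as $(p_\alpha,U_\alpha,V_\alpha)$, $\alpha<\omega_1$, with each triple occurring uncountably often. Let $\Gamma_\alpha$ be the Stone space $\{0,1\}^\alpha$. Each product $\Gamma_\alpha\times Z$ is locally quasicompact and sober.

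We construct sets $G_\alpha\in\cK(\Gamma_\alpha\times Z)$, $\alpha<\omega_1$, whose slices
\[G(s)=\{z\in Z:(s,z)\in G_\alpha\},\qquad s\in\Gamma_\alpha,\]
satisfy
\begin{equation}\label{eq:tree}
\begin{gathered}
G(\emptyset)=X,\qquad G(s)=G(s^\frown0)\cup G(s^\frown1),\\
G(s)=\bigcap_{\beta<\alpha}G(s|_\beta)\quad\text{if $s\in\Gamma_\alpha$ and $\alpha$ is a limit ordinal.}
\end{gathered}
\end{equation}
The first equation defines $G_0$, and the last defines $G_\alpha$ at a limit ordinal. In the latter case $G_\alpha$ is the intersection of the preimages of the $G_\beta$ in $\Gamma_\alpha\times Z$. Each preimage is the product of $G_\beta$ with a compact space, and so lies in $\cK(\Gamma_\alpha\times Z)$. The preimages decrease and $\alpha$ is countable, so $G_\alpha\in\cK(\Gamma_\alpha\times Z)$ by Lemma~\ref{lem:Gdelta}.

For the successor step, call $\alpha$ \emph{active} if the domain of $p_\alpha$ is contained in $\alpha$ and $G(s)\subseteq U_\alpha\cup V_\alpha$ for all $s$ in the clopen set $C=\{s\in\Gamma_\alpha:s\supseteq p_\alpha\}$. If $\alpha$ is active, Lemma~\ref{lem:Gdelta} gives $G_\alpha=H_0\cup H_1$ with $H_0,H_1\in\cK(\Gamma_\alpha\times Z)$ and
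\[H_0\subseteq(\Gamma_\alpha\times U_\alpha)\cup((\Gamma_\alpha\setminus C)\times Z),\qquad H_1\subseteq\Gamma_\alpha\times V_\alpha.\]
Otherwise put $H_0=H_1=G_\alpha$. In both cases let
\[G_{\alpha+1}=\{(s^\frown i,z):i\in\{0,1\},\ (s,z)\in H_i\}.\]
This completes the construction.

Each slice $G(s)$ is a quasicompact $G_\delta$ subset of $Z$ contained in $X$. Moreover, for every open $W\subseteq Z$,
\begin{equation}\label{eq:usc}
\{s\in\Gamma_\alpha:G(s)\subseteq W\}\text{ is open in }\Gamma_\alpha,
\end{equation}
because its complement is the projection of the quasicompact set $G_\alpha\setminus(\Gamma_\alpha\times W)$ to the Hausdorff space $\Gamma_\alpha$. Taking $W=\emptyset$ shows that
\[Y=\{y\in\{0,1\}^{\omega_1}:G(y|_\alpha)\ne\emptyset\text{ for all }\alpha<\omega_1\}\]
is closed, hence a Stone space.

For $y\in Y$ we apply Lemma~\ref{lem:least} to the chain $\cG_y=\{G(y|_\alpha):\alpha<\omega_1\}$. Condition (a) holds by Lemma~\ref{lem:HM}. For (b), suppose $G(y|_\alpha)\subseteq U\cup V$ with $U,V\in\cB$. By \eqref{eq:usc} there is a finite $p\subseteq y|_\alpha$ such that $G(s)\subseteq U\cup V$ for all $s\in\Gamma_\alpha$ extending $p$. Choose $\beta\ge\alpha$ with $(p_\beta,U_\beta,V_\beta)=(p,U,V)$. Then $\beta$ is active, so $G(y|_{\beta+1})$ is contained in $U$ or in $V$. As $\cB$ is closed under finite unions, (b) follows by induction on the size of the cover.

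Let $f(y)$ be the least ring in $\bigcap\cG_y$. If $f(y)$ lies in an open set $W$, then $G(y|_\alpha)\subseteq W$ for some $\alpha$. By \eqref{eq:usc}, $f(y')\in G(y'|_\alpha)\subseteq W$ for all $y'\in Y$ near $y$. So $f:Y\to X$ is continuous. Given $S\in X$, the equations \eqref{eq:tree} let us choose the coordinates of a point $y$ recursively so that $S\in G(y|_\alpha)$ for all $\alpha$. Then $y\in Y$ and $f(y)\subseteq S$. By Lemma~\ref{lem:coinitial}, $X$ is realizable.
\end{proof}

For countable rings, completeness can be read off from the conditions that define $X$.

\begin{corollary}\label{cor:axioms}
Let $R$ be countable, and let $X\neq\emptyset$ be the set of subrings $S$ of $R$ that satisfy a countable list of conditions of the form
\[E\subseteq S\ \Longrightarrow\ E_j\subseteq S\text{ for some }j\in J,\]
where $E$ and the $E_j$ are finite subsets of $R$, and $J$ may be empty or infinite. Then $X$ is realizable if and only if it is quasicompact.
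\end{corollary}

\begin{proof}
Being a subring is itself expressed by countably many such conditions. Thus $X$ is a $\mathbf\Pi^0_2$ subset of the power set of $R$ with the Scott topology, that is, a countable intersection of sets each of which is the union of a closed set and an open set. Such subspaces are quasi-Polish \cite{dB}, and quasi-Polish spaces are LCS-complete \cite[Sections 3 and 5]{dBGJL}. Now apply Theorem~\ref{thm:complete}.
\end{proof}

Conditions with $J$ finite define the patch closed sets. Infinite $J$ allows existential statements. For example, a subring $S$ of a field $R$ is Pr\"ufer exactly when, for all nonzero $a,b\in S$, there is $c\in R$ with $\{c,\ cb/a,\ (1-c)a/b\}\subseteq S$.

\subsection{The bound is optimal}
Let $I$ be a set. A \emph{pattern} is a subset $c$ of $I\times\{0,1\}$ of one of two kinds: the graph of an injection $\sigma\to\{0,1\}$, where $\sigma\subseteq I$ and $0\le|\sigma|\le2$; or the set $\sigma\times\{0,1\}$, where $\sigma\subseteq I$ and $|\sigma|=3$. We call $\sigma$ the \emph{support} of $c$, and put
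\[E(c)=c\cup((I\setminus\sigma)\times\{*\}).\]
Let $D$ be the polynomial ring over $\QQ$ in variables indexed by $I\times\{0,1,*\}$. In the notation of Remark~\ref{rem:UFD}, define a space of overrings of $D$ by
\[X_I=\{D_{E(c)}:c\text{ is a pattern}\}.\]

\begin{theorem}\label{thm:aleph2}
The space $X_I$ is quasicompact, sober and $T_1$, and it has a basis of quasicompact open sets. It is realizable if and only if $|I|\le\aleph_1$. In particular, Theorem~\ref{thm:complete} is false with $\aleph_2$ in place of $\aleph_1$.
\end{theorem}

\begin{proof}
Identify $c$ with $D_{E(c)}$. The sets $U_{\alpha,i}=\{c:(\alpha,i)\in E(c)\}$ form a subbasis, and $U_{\alpha,*}$ is clopen with complement $U_{\alpha,0}\cup U_{\alpha,1}$. The sets $E(c)$ are pairwise incomparable, so $X_I$ is $T_1$. Since the $U_{\alpha,*}$ are clopen, all patterns in an irreducible closed set have the same support. Such a set is therefore finite, and hence a point. So $X_I$ is sober.

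For a pattern $c$ with support $\sigma$, let $N_c$ be the open set of patterns containing $c$. The sets
\[N_c\cap U_{\beta_1,*}\cap\dots\cap U_{\beta_n,*},\qquad\beta_1,\dots,\beta_n\notin\sigma,\]
form a neighborhood basis at $c$, and they are closed in $N_c$. We show by downward induction on $|\sigma|$ that $N_c$ is quasicompact. If $|\sigma|=3$, then $N_c=\{c\}$. Otherwise, for $\beta\notin\sigma$, the set $N_c\setminus U_{\beta,*}$ is the union of the $N_{c'}$ over the finitely many patterns $c'\supseteq c$ with support $\sigma\cup\{\beta\}$, and so it is quasicompact. Thus each basic neighborhood of $c$ has quasicompact complement in $N_c$, and $N_c$ is quasicompact. As $X_I=N_\emptyset$, the first assertion is proved.

If $|I|\le\aleph_1$, then $X_I$ is realizable by Theorem~\ref{thm:complete}. Let $|I|\ge\aleph_2$, and suppose $f$ maps a Stone space $Y$ continuously onto $X_I$. For each $\alpha$, write the clopen set $Y\setminus f^{-1}(U_{\alpha,*})$ as $C_{\alpha,0}\cup C_{\alpha,1}$, where $C_{\alpha,i}$ is clopen and $f(C_{\alpha,i})\subseteq U_{\alpha,i}$. For $\alpha\ne\beta$ and $i\in\{0,1\}$, the set $U_{\alpha,i}\cap U_{\beta,i}$ consists of patterns with three-element support, and these are isolated points. Hence the quasicompact set
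\[f(C_{\alpha,0}\cap C_{\beta,0})\cup f(C_{\alpha,1}\cap C_{\beta,1})\]
is finite. Let $\Phi\{\alpha,\beta\}$ be the union of the supports of its members, a finite subset of $I$.

We now use Kuratowski's argument. Take $I_0\subseteq I_1\subseteq I$ with $|I_0|=\aleph_0$ and $|I_1|=\aleph_1$. Choose $\gamma\in I\setminus I_1$ outside the values of $\Phi$ on pairs from $I_1$. Next choose $\beta\in I_1\setminus I_0$ outside all the sets $\Phi\{\delta,\gamma\}$ with $\delta\in I_0$. Finally choose $\alpha\in I_0\setminus\Phi\{\beta,\gamma\}$. Then none of $\alpha,\beta,\gamma$ belongs to the value of $\Phi$ on the other two.

Let $y\in Y$ map to the pattern with support $\{\alpha,\beta,\gamma\}$. For each $\delta$ in this support, $y\in C_{\delta,i(\delta)}$ for some $i(\delta)\in\{0,1\}$. Two of the three indices have the same value of $i$, and then the third belongs to the value of $\Phi$ on these two. This is a contradiction.
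\end{proof}

\begin{remark}
By the first paragraph of the proof of Theorem~\ref{thm:complete}, every $X_I$ carries a splitting family. So the lattice requirement in Theorem~\ref{thm:criterion} cannot be omitted at weight $\aleph_2$. We leave open whether it can be omitted for all spaces of weight $\aleph_1$.
\end{remark}

\section{Spaces of valuation rings}\label{sec:valuations}

We show finally that completeness cannot be removed from Theorem~\ref{thm:complete}, even for countable subsets of a Zariski-Riemann space. For a field extension $F/k$, let $\Zar(F/k)$ be the space of valuation rings of $F$ containing $k$. It is patch closed in $\Sigma(F)$; see \cite[Example 3.3]{CO}.

Let $N=\omega^{<\omega}$ be the tree of finite sequences of natural numbers. The \emph{children} of $s\in N$ are the sequences $s^\frown n$, and $s^-$ denotes the parent of $s\ne\emptyset$. The \emph{star} $\St(s)$ consists of $s$ and its children. Let $k$ be any field, with algebraic closure $\bar k$. Given elements $a_s\in\bar k$, $s\in N$, let $L_s\subseteq\bar k^2$ be the line $x_i=a_s$, where $i\in\{0,1\}$ is the parity of the length of $s$, and let $p_s\in k[x_i]$ be the minimal polynomial of $a_s$. For $s\ne\emptyset$ let $P_s$ be the point where $L_s$ meets $L_{s^-}$, and put $P_\emptyset=(a_\emptyset,a_\emptyset)$.

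\begin{lemma}\label{lem:generic}
The $a_s$ can be chosen pairwise nonconjugate over $k$ and such that, for every nonzero $h\in k[x_0,x_1]$, the set $\{u\in N:h(P_u)=0\}$ is contained in a finite union of stars.
\end{lemma}

\begin{proof}
Call an irreducible curve in $\bar k^2$ \emph{oblique} if it is not a horizontal or vertical line. List $N$ in a sequence with each node after its parent, and choose $a_\emptyset$ arbitrarily. At the $n$th node $s$, consider the oblique curves of any degree $d\le n$ that contain more than $d^2$ of the points already defined. By B\'ezout's theorem there are finitely many, and each meets $L_{s^-}$ in a finite set. As $\bar k$ is infinite, we can choose $a_s$ not conjugate to an earlier element and such that $P_s$ lies on none of these curves.

Each oblique curve then contains only finitely many $P_u$. A horizontal or vertical line through $P_u$, with $u\neq\emptyset$, is $L_u$ or $L_{u^-}$, and the lines $L_s$ are distinct. The lemma follows on decomposing the zero set of $h$ into irreducible curves.
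\end{proof}

Fix such a choice. Then $p_t(P_u)=0$ if and only if $u\in\St(t)$. Let $O_s$ be the localization of $k[x_0,x_1]$ at the maximal ideal of $P_s$, and let $W_s$ be its localization at $(p_s)$. The ring $O_s/p_sO_s$ is a discrete valuation ring of the residue field of $W_s$. Its preimage
\[V_s=O_s+p_sW_s\subseteq W_s\]
is a valuation ring of $k(x_0,x_1)$ of rank two that dominates $O_s$.

\begin{lemma}\label{lem:V}
Let $s\in N$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $U$ is an open neighborhood of $V_s$, then $\{u:V_u\notin U\}$ is contained in a finite union of stars and contains only finitely many children of $s$.
\item If $t\ne s$, then $p_t/p_s$ belongs to $V_t$ and to no $V_u$ with $u\in\St(s)\setminus\{t\}$. In particular, $V_t\not\subseteq V_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $U=\cU(r_1,\dots,r_n)$. Since the $r_j$ lie in $W_s$, they have a common denominator $h$ not divisible by $p_s$. If $h(P_u)\ne0$, then the $r_j$ lie in $O_u\subseteq V_u$. Now use Lemma~\ref{lem:generic} and the fact that $h$ has only finitely many zeros on $L_s$.

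(ii) We have $p_t/p_s\in p_tW_t\subseteq V_t$ and $p_t/p_s\notin W_s$. If $u\ne t$ is a child of $s$, then $p_t$ is a unit of $V_u$ and $p_s$ is a nonunit, so $p_t/p_s\notin V_u$.
\end{proof}

Fix a surjection $\theta:\omega\to\omega$ with infinite fibers. By a \emph{tree} we now mean a nonempty subset $T$ of $N$ closed under initial segments; it is \emph{well founded} if it has no infinite branch. Put
\[T^*=\{s\in N:\theta\circ s\in T\},\qquad X(T)=\{V_s:s\in T^*\}.\]

\begin{theorem}\label{thm:trees}
For every tree $T$, the countable subspace $X(T)$ of $\Zar(k(x_0,x_1)/k)$ is quasicompact. It is realizable if and only if $T$ is well founded.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:V}(i), any nonempty member of an open cover of $X(T)$ contains $V_u$ for all $u\in T^*$ outside finitely many stars. If a star $\St(s)$ meets the tree $T^*$, then $s\in T^*$, and a member of the cover containing $V_s$ contains $V_u$ for almost all $u\in\St(s)\cap T^*$. Hence there is a finite subcover.

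Suppose $T$, and hence $T^*$, is well founded. For $s\in T^*$ let $Y_s$ be the set of extensions of $s$ in $T^*$. By well-founded recursion, topologize $Y_s$ as the one-point compactification of the sum of the spaces $Y_u$ over the children $u\in T^*$ of $s$, with $s$ as the added point. Each $Y_s$ is a Stone space and is clopen in $Y_\emptyset$. A star other than $\St(s)$ meets at most one of these summands $Y_u$. So by Lemma~\ref{lem:V}(i), a neighborhood of $V_s$ contains $\{V_w:w\in Y_u\}$ for all but finitely many of them. Thus $s\mapsto V_s$ maps $Y_\emptyset$ continuously onto $X(T)$.

Suppose now that $T$ has an infinite branch. Let $M$ be the set of $s$ such that $\theta\circ s$ lies on this branch. Then $M$ is a nonempty subset of $T^*$, and each of its elements has infinitely many children in $M$. Assume that $f$ maps a Stone space continuously onto $X(T)$. The points of $X(T)$ are closed by Lemma~\ref{lem:V}(ii), so the fibers of $f$ are closed. By compactness and Zorn's lemma there is a minimal closed set $Y$ with $f(Y)\supseteq\{V_s:s\in M\}$.

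There are only countably many fibers. By the Baire category theorem, $f$ has a constant value $V_s$ on some nonempty clopen subset $C$ of $Y$. By minimality $f(Y\setminus C)$ omits some $V_u$ with $u\in M$, and necessarily $u=s$. So $s\in M$ and $C=Y\cap f^{-1}(V_s)$. Take distinct children $u_0,u_1,\dots$ of $s$ in $M$ and points $y_n\in Y$ with $f(y_n)=V_{u_n}$. The sequence $(y_n)$ has a cluster point $y$ in the compact set $Y\setminus C$, and $f(y)=V_t$ for some $t\ne s$. But by Lemma~\ref{lem:V}(ii), the neighborhood $f^{-1}(\cU(p_t/p_s))$ of $y$ contains at most one $y_n$. This contradiction shows that $X(T)$ is not realizable.
\end{proof}

The first consequence limits how much simpler a criterion than Theorem~\ref{thm:criterion} could be.

\begin{corollary}\label{cor:analytic}
The set of $M\subseteq N$ for which $\{V_s:s\in M\}$ is realizable is not an analytic subset of the Cantor space $\{0,1\}^N$. In particular, it is not Borel.
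\end{corollary}

\begin{proof}
Its preimage under the continuous map $T\mapsto T^*$ is the set of well-founded trees, which is not analytic \cite[Sections 27.A and 32.B]{Kec}.
\end{proof}

\begin{corollary}\label{cor:trdeg}
Let $F/k$ be a field extension. Every nonempty quasicompact subspace of $\Zar(F/k)$ is realizable if and only if $F/k$ has transcendence degree at most one.
\end{corollary}

\begin{proof}
If $F/k$ is algebraic, then $\Zar(F/k)=\{F\}$. Suppose $F$ is algebraic over a rational function field $k(x)$, and let $X\subseteq\Zar(F/k)$ be nonempty and quasicompact. For $V\in\Zar(k(x)/k)$ with $V\ne k(x)$, the extensions of $V$ to $F$ are pairwise incomparable and form a closed subset of $\Zar(F/k)$. The set $X_V$ of those lying in $X$ is therefore quasicompact, and it is patch closed by Remark~\ref{rem:patch} and incomparability. Let $Y$ be the one-point compactification of the sum of the $X_V$, each with its patch topology. Map $Y$ to $X$ by the inclusions, sending the added point to any member of $X$. Each element of $F$ is integral over all but finitely many $V$, so this map is continuous. Its image is nonempty and contains $X\setminus\{F\}$, so it is coinitial, and Lemma~\ref{lem:coinitial} applies.

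Suppose that $x_0,x_1\in F$ are algebraically independent over $k$. The restriction map $\rho:\Zar(F/k)\to\Zar(k(x_0,x_1)/k)$ is surjective, and it is continuous in both topologies. By Theorem~\ref{thm:trees}, $X=\rho^{-1}(X(N))$ is not realizable. Let $K$ be the set of $W\in\Zar(F/k)$ such that $\rho(W)$ contains some $V_s$. By Remark~\ref{rem:patch}, $K$ is patch closed and hence quasicompact. If $\rho(W)\supseteq V_s$, then the image of $V_s$ in the residue field of $\rho(W)$ is a valuation ring. Extend it to the residue field of $W$, and let $W'\subseteq W$ be the preimage of the extension. Then $\rho(W')=V_s$. So $X$ is coinitial in $K$, and $X$ is quasicompact.
\end{proof}

\begin{example}
Take $k=\QQ$, and index the prime numbers as $q_r$, $r\in\QQ(x_0,x_1)$. By Remark~\ref{rem:UFD}, the rings $\ZZ[1/q_r:r\in V_s]$, $s\in N$, form a space homeomorphic to $X(N)$. This is a countable quasicompact space of subrings of $\QQ$ that is not realizable. By Theorem~\ref{thm:converse} with $D=\ZZ$, no commutative ring has exactly these rings, up to isomorphism, as its Pierce stalks or as its quotients by minimal primes.
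\end{example}

\end{document}
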